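\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pv}{p.v.}

\title[Non-uniqueness for nearly parallel vortex filaments]{Non-uniqueness at collisions\\ for co-rotating nearly parallel vortex filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Klein--Majda--Damodaran system for nearly parallel vortex filaments at and after a collision. Global weak solutions of finite energy were constructed by P.-L.~Lions and A.~Majda, and their uniqueness was left open. We prove that uniqueness fails, even for solutions that conserve the energy, have an integrable interaction term, and are free of collisions at all times but one. Two co-rotating filaments that cross steeply enough can separate on either side of each other. The initial datum can be taken smooth, or free of collisions. We also give collision-free data with a continuum of solutions, and for symmetric perturbations of a rotating polygon we find the exact energy level at which uniqueness is lost.
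\end{abstract}

\maketitle

\section{Introduction}

This paper is about what happens to nearly parallel vortex filaments once they have touched. In the model of R.~Klein, A.~Majda and K.~Damodaran \cite{KMD} (see also \cite[Chapter 7]{MaBe}), $N\geq2$ filaments of a three-dimensional incompressible fluid are graphs $\sigma\mapsto(\Psi_j(t,\sigma),\sigma)\in\C\times\R$ that evolve by
\begin{equation}\label{KMD}
i\partial_t\Psi_j+d_j\partial_\sigma^2\Psi_j+\sum_{k\neq j}\Gamma_k\frac{\Psi_{jk}}{|\Psi_{jk}|^2}=0,\qquad 1\leq j\leq N.
\end{equation}
Here $\Psi_{jk}=\Psi_j-\Psi_k$, the $\Gamma_j\neq0$ are the circulations, and $d_j=\alpha_j\Gamma_j$ with core parameters $\alpha_j>0$. A configuration is called \emph{separated} if $\inf_\sigma|\Psi_{jk}|>0$ for all $j\neq k$.

We first recall what is known. C.~Kenig, G.~Ponce and L.~Vega \cite{KPV} proved local existence and uniqueness near straight filaments, and global existence for small $H^1$ perturbations of a co-rotating pair or of an equilateral triangle. V.~Banica and E.~Miot \cite{BM} observed that the perturbations of a regular polygon by a dilation and a rotation obey a single equation of Gross--Pitaevskii type. They showed that its renormalized energy, when small, keeps the filaments apart for all time. They also found an explicit collision in a case where this equation is linear. Later V.~Banica, E.~Faou and E.~Miot \cite{BFM1,BFM2} treated collisions at which the filaments have a corner, for the anti-parallel pair and for rotating polygons. Their solutions are unique within the ansatz used to construct them.

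For arbitrary data of finite energy, the main result is that of P.-L.~Lions and A.~Majda \cite{LM}. They obtained global weak solutions for identical filaments that are periodic in $\sigma$. The energy controls $\ln|\Psi_{jk}|$ but not $1/|\Psi_{jk}|$, so the equation holds there in a very weak sense. Uniqueness was not obtained (see the account in \cite{BFM1}), and to our knowledge it has remained open for every notion of solution that allows collisions.

\medskip

Our purpose is to answer this question in the negative, in a class of solutions as small as possible. We treat two settings at once. In the periodic one, $\sigma\in\T=\R/L\mathbb Z$, and we set $\omega=0$ and $\X=H^1(\T)^N$. On the line we fix two relative equilibria $X^\pm\in\C^N$ with the same angular velocity $\omega$, that is, $\omega X^\pm_j=\sum_{k\neq j}\Gamma_k/\overline{X^\pm_{jk}}$. Then $\X$ is the affine space of all $\Psi\in H^1_{loc}(\R)^N$ with $\Psi-X^\pm\in H^1(\R_\pm)^N$. Replacing $\Psi$ by $e^{i\omega t}\Psi$ and writing $'=\partial_\sigma$, Syst.~\eqref{KMD} becomes
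\begin{equation}\label{syst}
i\partial_t\Psi_j+d_j\Psi_j''-\omega\Psi_j+\sum_{k\neq j}\frac{\Gamma_k}{\overline{\Psi_{jk}}}=0 .
\end{equation}
The energy is
\begin{gather*}
\mathcal H(\Psi)=\int\Big(\sum_j\Gamma_jd_j|\Psi_j'|^2+V(\Psi)-V_\infty\Big)d\sigma,\\
V(\Psi)=\omega\sum_j\Gamma_j|\Psi_j|^2-\sum_{j<k}\Gamma_j\Gamma_k\ln|\Psi_{jk}|^2,
\end{gather*}
where $V_\infty=0$ on $\T$ and $V_\infty=V(X^\pm)$ on $\R_\pm$.

A \emph{solution} on a time interval $I$ is a map $\Psi\in C(I,\X)$ that satisfies \eqref{syst} in the sense of distributions, $1/\overline{\Psi_{jk}}$ being the distributional limit of $\Psi_{jk}/(|\Psi_{jk}|^2+\eta^2)$ as $\eta\to0$. We call it \emph{mild} if $1/\Psi_{jk}\in L^1_{loc}(I,L^2_{loc})$ for all $j\neq k$, so that the interaction term is an ordinary integrable function. We call it \emph{conservative} if $\mathcal H(\Psi(t))$ is finite and constant.

\medskip

In the first part of the paper we start from filaments that cross. For $\Gamma_p,\Gamma_q>0$ we set $\nu_{pq}=\Gamma_q/\sqrt{d_p}+\Gamma_p/\sqrt{d_q}$.

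\begin{theorem}\label{thm:cross}
Let $n\geq1$. There exists $b_*>0$, depending only on $n$, $N$, $(\Gamma_j)_j$ and $(\alpha_j)_j$, with the following property. Let $\Phi\in\X$ be of class $C^2$, with $\Phi''\in L^2$, and have exactly $n$ collision points $\sigma_1,\dots,\sigma_n$. Assume that at each $\sigma_m$ a single pair $(p,q)$ meets, and that
$$\Gamma_p,\Gamma_q>0,\qquad|\Phi_{pq}'(\sigma_m)|\geq b_*.$$
Then there exists $T>0$ such that, for every $\vs\in\{-1,1\}^n$, there is a conservative mild solution $\Psi^\vs$ on $[0,T]$ with $\Psi^\vs(0)=\Phi$. It is separated for $0<t\leq T$, and
\begin{equation}\label{opening}
\Psi^\vs_{pq}(t,\sigma_m)=\vs_m\,e^{3i\pi/4}\,\frac{\nu_{pq}\sqrt{\pi t}}{\overline{\Phi_{pq}'(\sigma_m)}}\,\big(1+\rho_m(t)\big),\qquad|\rho_m(t)|\leq\frac1{10}.
\end{equation}
In particular these $2^n$ solutions are distinct.
\end{theorem}

No symmetry is assumed. Smooth data of this kind exist as soon as $\Gamma_1,\Gamma_2>0$: take $\Phi_2,\dots,\Phi_N$ constant and distinct, and let $\Phi_1$ pass $n$ times through $\Phi_2$ at high speed while avoiding the other points. Complex conjugation changes the signs of all the circulations. Hence the periodic problem has non-unique solutions for every co-rotating pair, and for \emph{all} non-zero circulations when $N\geq3$.

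The next result shows that the phenomenon reaches separated data, and that it is present near every collision.

\begin{theorem}\label{thm:sep}
i) Under the assumptions of Theorem \ref{thm:cross} there exist $T>0$ and a separated $\Psi_0\in\X$ that is the initial datum of $2^n$ distinct conservative mild solutions on $[0,2T]$. All of them are separated for $t\neq T$.

ii) In the periodic setting with positive circulations, the smooth data having at least two conservative mild solutions are dense in the set of all non-separated elements of $\X$.
\end{theorem}

\begin{remark}
The data $\Psi^\vs(\tau)$ are separated, have the energy of $\Phi$, and tend to $\Phi$ in $H^1$ as $\tau\to0$. The corresponding solutions $\Psi^\vs(\tau+\cdot)$ converge in $C([0,T/2],\X)$ to different limits. So the flow has no continuous extension to $\Phi$. Moreover, no admissibility criterion that accepts separated solutions and is stable under strong limits can select one solution starting from $\Phi$.
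\end{remark}

\begin{remark}
On $\T$, changing one sign $\vs_m$ changes the winding number of $\Psi_{pq}$ around the origin by one, see \eqref{pointwise}. Thus for $n=1$, in Theorem \ref{thm:sep} i), the filaments bounce in one solution and pass through each other in the other. The quantities $\sum_j\Gamma_j\int\Psi_j$, $\sum_j\Gamma_j\int|\Psi_j|^2$ and $\sum_j\Gamma_j\im\int\overline{\Psi_j}\Psi_j'$ are continuous on $\X$, so both solutions conserve them as well.
\end{remark}

The mechanism is simple. Near a crossing we expect $\Psi_{pq}\simeq b\sigma+z(t)$, with $b>0$ after a rotation and $z$ small. Then
$$\frac1{\overline{\Psi_{pq}}}\simeq\frac1b\Big(\pv\frac1\sigma+i\pi\vs\,\delta_{\sigma=0}\Big),\qquad\vs=\operatorname{sign}\im z .$$
The Dirac mass depends on the side on which the filaments pass, but not on their distance. Its Schr\"odinger response is $z(t)=\vs e^{3i\pi/4}\nu_{pq}\sqrt{\pi t}/b$, whose imaginary part has the sign $\vs$ we started from. Both signs are therefore consistent.

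To turn this into a proof we use the idea of \cite{KPV,BM} that a conserved renormalized energy, together with the one-dimensional Sobolev inequality, controls the distance between filaments pointwise. We renormalize the energy around the \emph{collided} configuration, and apply the idea at the shrinking scales dictated by $\sqrt t$. The energy shows that $\Psi_{pq}-\Phi_{pq}$ is almost constant across the crossing, which leaves only the number $z(t)$ to be determined.

\medskip

In the second part we consider filaments that stay in contact for a time that can be chosen freely.

\begin{theorem}\label{thm:wait}
In the periodic setting, assume either that $N=2$ and $\Gamma_1,\Gamma_2>0$, or that $N\geq2$ and $\Gamma_j=\alpha_j=1$ for all $j$. There exist $T>0$, a separated $\Psi_0\in\X$, and a stationary solution $S$ that is not separated, with the following property. For every $t_*\in[T,2T)$ there is a conservative solution on $[0,2T]$ with initial datum $\Psi_0$, which equals $S$ on $[T,t_*]$ and is separated at all other times.
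\end{theorem}

On the line the same construction gives a sharp threshold. Let $\Gamma_j=\alpha_j=1$, $X_j=e^{2\pi ij/N}$ and $\omega=(N-1)/2$. As in \cite{BM}, $\Psi_j=X_j\psi$ solves \eqref{syst} if and only if
\begin{equation}\label{eq:BM}
i\partial_t\psi+\psi''+\omega\Big(\frac1{\overline\psi}-\psi\Big)=0 .
\end{equation}
In this case $\mathcal H(\Psi)=2N\mathcal E(\psi)$, where
$$\mathcal E(\psi)=\frac12\int|\psi'|^2+\frac\omega2\int a(|\psi|^2),\qquad a(x)=x-1-\ln x .$$
We consider data with $\psi_0-e^{i\vartheta_\pm}\in H^1(\R_\pm)$ for some $\vartheta_\pm\in\R$, so that $X^\pm=e^{i\vartheta_\pm}X$.

\begin{theorem}\label{thm:sharp}
Let $N\geq2$ and $\mathcal E_*=2\sqrt\omega\int_0^1\sqrt{a(r^2)}\,dr$.

i) If $\mathcal E(\psi_0)<\mathcal E_*$, the datum $(X_j\psi_0)_j$ has a global separated solution, and no other solution on any interval $[0,T]$.

ii) There exists $\psi_0$, with $\inf|\psi_0|>0$ and $\mathcal E(\psi_0)=\mathcal E_*$, for which the datum $(X_j\psi_0)_j$ has a continuum of conservative solutions as in Theorem \ref{thm:wait}.
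\end{theorem}

Part i) is the argument of \cite{BM}, with the constant made optimal in the way that is standard for the black soliton of the Gross--Pitaevskii equation \cite{BGSS}. The new statement is ii). The solution reaches a black soliton of \eqref{eq:BM} in finite time, and may leave it at any moment.

\begin{remark}
Our results have the following limits. The solutions are constructed on a finite time interval. The separated data above are only shown to belong to $H^1$. While the filaments rest in Theorems \ref{thm:wait} and \ref{thm:sharp}, the interaction term is a principal value and is not integrable. We do not treat crossings of small slope, or a pair with circulations of opposite signs.
\end{remark}

Some of our tools have precedents elsewhere. Constructing a solution by compactness from a singular time goes back to F.~Merle \cite{Me}. Reducing a Schr\"odinger equation with a concentrated source to the value at one point is the method of R.~Adami and A.~Teta \cite{AT}. Non-uniqueness from scale-invariant data is the scenario of H.~Jia and V.~\v Sver\'ak \cite{JS} for the Navier--Stokes equations. For point vortices, F.~Grotto and U.~Pappalettera \cite{GP} obtained non-uniqueness from the burst of one vortex into three. The mechanism here is different, since the circulations do not change and two filaments suffice.

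\medskip

Section \S\ref{sec:cross} contains the main construction and the proof of Theorem \ref{thm:cross}. Theorem \ref{thm:sep} is proved in Section \S\ref{sec:sep}, and Theorems \ref{thm:wait} and \ref{thm:sharp} in Section \S\ref{sec:wait}. Throughout, $\|\cdot\|$ is the norm of $L^2$.

\section{Proof of Theorem \ref{thm:cross}}\label{sec:cross}

\subsection{Some useful quantities}

We begin with the standard theory away from collisions.

\begin{lemma}\label{lem:lwp}
A separated datum in $\X$ has a unique maximal separated solution. This solution conserves $\mathcal H$, and it can be continued as long as it remains bounded in $\X$ and uniformly separated. A distributional solution that is bounded in $\X$ and uniformly separated on a time interval is continuous there with values in $\X$.
\end{lemma}

\begin{proof}
Write $\Psi=Y+v$, where $Y$ is smooth and equal to $X^\pm$ near $\pm\infty$ ($Y=0$ on $\T$). Then $i\partial_tv_j+d_jv_j''=\mathcal N_j(v)$. For $s=1,2$, the map $\mathcal N$ is bounded and Lipschitz into $H^s$ on bounded, uniformly separated subsets of $H^s$. Duhamel's formula and the contraction principle give existence, uniqueness, continuation and continuity. The energy is conserved for $H^2$ data by differentiation, and in general by density.
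\end{proof}

To prepare for Section \S\ref{sec:wait} we allow two kinds of crossings. We say that $\Phi\in\X$ is \emph{admissible} if it has $n$ collision points, if $\Phi''\in L^2$ outside every neighbourhood of these points, and if at each of them the following holds. A single pair $(p,q)$ meets, and $\Gamma_p,\Gamma_q>0$. We set
$$c_p=\Gamma_q,\qquad c_q=-\Gamma_p,\qquad c_j=0\ \text{ for }j\neq p,q,\qquad\phi=\Phi_{pq}.$$
After translating the point to $\sigma=0$ and rotating the plane, we are in one of two cases.
\begin{itemize}
\item[(I)] $\Phi$ is $C^2$ near $0$ and $\phi'(0)=b\geq b_*$. We set $\varphi(\sigma)=b\sigma$, $\theta=0$ and $b_t=b$.
\item[(II)] Near $0$ the function $\phi$ is real and odd, $\phi(\sigma)\sim\sigma\sqrt{\lambda\ln(1/|\sigma|)}$ for some $\lambda>0$, and $d_j\Phi_j''+c_j\pv\frac1\phi\in L^2$ for all $j$. We set $\varphi=\phi$, $\theta=1$ and $b_t=\sqrt{\frac\lambda2\ln(1/t)}$.
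\end{itemize}
All local formulas are written in these coordinates, and $\sum_m$ denotes a sum over the crossings. We write $\nu=\nu_{pq}$. The expected distance between the filaments at time $t$ is
$$\delta_t=\frac{\sqrt t}{b_t}.$$

The letters $c,C$ denote positive constants depending only on $n$, $N$, $(\Gamma_j)_j$ and $(\alpha_j)_j$. We shall fix a large $K$, then a small $\eps$, depending on the same quantities, and we set
$$b_*=\eps^{-8}.$$
Next we choose a small $r_0\leq1$ depending on $\Phi$, and finally a small $T$. The constants $C_\Phi$ may depend on everything except $T$ and the time variables.

For $r_0$ and $T$ small, the intervals $|\sigma|\leq r_0$ around the crossings are disjoint, and the following facts hold in both cases for $0<s\leq t\leq T$:
\begin{gather}
|\varphi(\sigma)|\geq b_*|\sigma|,\qquad|\phi-\varphi|\leq\min\{C_\Phi\sigma^2,\eps|\varphi|\}\qquad\text{for }|\sigma|\leq r_0,\label{b0}\\
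b_*\leq b_t\leq t^{-1/16},\qquad b_t\leq b_s\leq(t/s)^{1/8}b_t,\label{b1}\\
|\varphi(\sigma)|\geq\tfrac12b_t|\sigma|\qquad\text{for }|\sigma|\leq t^{1/4},\label{b2}\\
|\varphi(\sigma)-b_t\sigma|\leq\eps b_t|\sigma|\qquad\text{for }\delta_tb_t^{-2}\leq|\sigma|\leq\delta_t.\label{b3}
\end{gather}
In case (II), \eqref{b2} holds because $\ln(1/|\sigma|)\geq\frac14\ln(1/t)$ in that range, and \eqref{b3} because $\ln(1/|\sigma|)\sim\frac12\ln(1/t)$ there.

Let $\chi$ be smooth and even, with $0\leq\chi\leq1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. We set $\chi_0(\sigma)=\chi(\sigma/r_0)$. The function $\chi_0/\varphi$ is odd. So for $f\in H^1$ we may replace $f$ by $f-f(0)$ on $|\sigma|\leq\sqrt t$, and \eqref{b0} with the Cauchy--Schwarz inequality gives
\begin{equation}\label{pv}
\Big|\pv\int\frac{\chi_0f}\varphi\Big|\leq\frac C{b_*}\big(t^{1/4}\|f'\|+t^{-1/4}\|f\|\big).
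\end{equation}

\subsection{The approach}

We shall prove the following statement.

\begin{proposition}\label{prop:main}
Let $\Phi$ be admissible. There exists $T>0$ such that, for each choice of a sign $\vs=\pm1$ at each crossing, there is a conservative mild solution on $[0,T]$ with $\Psi(0)=\Phi$. It is separated for $t>0$, and at each crossing
\begin{equation}\label{gaplimit}
\Big|\Psi_{pq}(t,0)-\vs\,\frac{\nu\sqrt\pi}2\,e^{3i\pi/4}\int_0^t\frac{ds}{b_s\sqrt{t-s}}\Big|\leq C\eps\,\delta_t .
\end{equation}
\end{proposition}

In case (I) the integral equals $2\sqrt t/b$. Undoing the rotation gives \eqref{opening} for $\eps$ small, so Proposition \ref{prop:main} implies Theorem \ref{thm:cross}.

For $0<\tau<T$ we open each crossing slightly. We define $\Psi^\tau(\tau)$ from $\Phi$ by adding to the filament $\Phi_p$, at each crossing, the function
\begin{equation}\label{seed}
i\vs\,\delta_\tau\,\chi_0(\sigma)\,e^{-\sigma^2/\tau}.
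\end{equation}
We shall estimate the solution $\Psi^\tau$ with this datum at time $\tau$, uniformly in $\tau$, and then let $\tau\to0$. The predicted value of $\Psi^\tau_{pq}(t,0)$ is
\begin{equation}\label{ztau}
z^\tau(t)=i\vs\Big[\delta_\tau\Big(1+4id_p\frac{t-\tau}\tau\Big)^{-1/2}+\frac{\nu\sqrt\pi}2\,e^{i\pi/4}\int_\tau^t\frac{ds}{b_s\sqrt{t-s}}\Big].
\end{equation}
Both terms in the bracket have argument in $[-\pi/4,\pi/4]$ and, by \eqref{b1}, modulus at most $C\delta_t$. The first has modulus at least $c\delta_t$ when $t\leq2\tau$, and the second when $t\geq2\tau$. Hence there is a constant $c_0>0$, depending only on $(\Gamma_j)_j$ and $(\alpha_j)_j$, such that
\begin{equation}\label{sector}
c_0\delta_t\leq\vs\im z^\tau(t)\leq|z^\tau(t)|\leq c_0^{-1}\delta_t .
\end{equation}

For $\Psi\in\X$ we write $u=\Psi-\Phi$ and, at each crossing, $\psi=\Psi_{pq}$ and $z=\psi(0)=u_{pq}(0)$. For $0<t\leq T$, let $\mathcal B_t$ be the set of all $\Psi\in\X$ such that
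\begin{gather}
\|u\|\leq Kt^{3/4},\qquad\|u'\|\leq\eps t^{1/4},\label{B1}\\
\tfrac12c_0\delta_t\leq\vs\im z\leq|z|\leq2c_0^{-1}\delta_t\qquad\text{at each crossing}.\label{B2}
\end{gather}
The datum $\Psi^\tau(\tau)$ satisfies $z=z^\tau(\tau)$ and
\begin{equation}\label{init}
\|u\|\leq Cb_*^{-1}\tau^{3/4},\qquad\|u'\|\leq Cb_*^{-1}\tau^{1/4}.
\end{equation}
It therefore belongs to $\mathcal B_\tau$.

\subsection{Some preliminary lemmas}

The two lemmas of this subsection concern a fixed time. The first one shows that the elements of $\mathcal B_t$ are separated.

\begin{lemma}\label{lem:point}
Let $\Psi\in\mathcal B_t$. Then $\|u\|_{L^\infty}\leq\sqrt t$, and at each crossing, for $|\sigma|\leq r_0$,
\begin{gather}
|\psi-\varphi-z|\leq C\eps t^{1/4}|\sigma|^{1/2}+|\phi-\varphi|\leq C\eps(\delta_t+|\varphi|),\label{pointwise}\\
\min\{|\psi|,|z+\varphi|,|z-\varphi|\}\geq c(\delta_t+|\varphi|).\label{lower}
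\end{gather}
Moreover
\begin{equation}\label{forceL2}
\|\chi_0/\psi\|\leq Ct^{-1/4}.
\end{equation}
Except for the pair $(p,q)$ on the interval $|\sigma|\leq r_0/2$ around each crossing, we have $|\Psi_{jk}|\geq1/C_\Phi$.
\end{lemma}

\begin{proof}
We have $\|u\|_{L^\infty}^2\leq2\|u\|\|u'\|+C_\Phi\|u\|^2\leq t$ if $K\eps\leq1/4$ and $T$ is small. This also gives the last assertion.

The first inequality in \eqref{pointwise} follows from $|u_{pq}(\sigma)-u_{pq}(0)|\leq\|u_{pq}'\||\sigma|^{1/2}$. For the second one we use \eqref{b0} and the bound
$$t^{1/4}|\sigma|^{1/2}\leq\delta_t+|\varphi|.$$
When $|\sigma|\leq t^{1/4}$, this bound follows from \eqref{b2}, since $t^{1/4}|\sigma|^{1/2}=(\delta_tb_t|\sigma|)^{1/2}$. When $|\sigma|\geq t^{1/4}$, the left-hand side is at most $|\sigma|\leq|\varphi|$.

Since $\varphi$ is real, \eqref{B2} yields $|z\pm\varphi|\geq c(\delta_t+|\varphi|)$. Together with \eqref{pointwise} this proves \eqref{lower} for $\eps$ small. Finally, as $\delta_tb_t=\sqrt t$,
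$$\|\chi_0/\psi\|^2\leq C\int_{|\sigma|\leq t^{1/4}}\frac{d\sigma}{(\delta_t+b_t|\sigma|)^2}+C\int_{|\sigma|\geq t^{1/4}}\frac{d\sigma}{\sigma^2}\leq Ct^{-1/2}.\qedhere$$
\end{proof}

The second lemma shows that the energy, renormalized around $\Phi$, is coercive at the scale $\sqrt t$. Note that $\Gamma_jd_j=\alpha_j\Gamma_j^2>0$ for all $j$.

\begin{lemma}\label{lem:energy}
If $\Psi\in\mathcal B_t$, then
$$\Big|\mathcal H(\Psi)-\mathcal H(\Phi)-\sum_j\Gamma_jd_j\|u_j'\|^2\Big|\leq CK\eps^4\sqrt t .$$
\end{lemma}

\begin{proof}
The quantity to be estimated is
$$2\sum_j\Gamma_jd_j\re\int\Phi_j'\overline{u_j'}+\int\big(V(\Psi)-V(\Phi)\big).$$
By admissibility,
\begin{equation}\label{residual}
d_j\Phi_j''+\sum_m\theta c_j\chi_0\pv\frac1\varphi\in L^2 .
\end{equation}
We integrate by parts and use \eqref{pv} and \eqref{B1}. The first term is then bounded by $CKb_*^{-1}\sqrt t+C_\Phi\|u\|$.

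In the second term we single out $-\sum_m\Gamma_p\Gamma_q\int\chi_0\ln|\psi/\phi|^2$. The remaining logarithms have arguments bounded from below. On the line, $X^\pm$ are critical points of $V$, so near infinity the integrand is at most $C_\Phi(|\Phi-X^\pm|+|u|)|u|$. Hence the remaining part is at most $C_\Phi\|u\|$.

By \eqref{b0} and \eqref{lower}, $\min\{|\psi|,|\phi|\}\geq cb_*|\sigma|$ on the support of $\chi_0$. Therefore
$$\Big|\ln\Big|\frac\psi\phi\Big|\Big|\leq\ln\Big(1+\frac{C|u|}{b_*|\sigma|}\Big).$$
For $|\sigma|\leq\sqrt t$ we use $\ln(1+x)\leq\sqrt x$ and $|u|\leq\sqrt t$. For $|\sigma|\geq\sqrt t$ we use $\ln(1+x)\leq x$ and the Cauchy--Schwarz inequality. This gives
$$\int\chi_0\Big|\ln\Big|\frac\psi\phi\Big|\Big|\leq Cb_*^{-1/2}\sqrt t+Cb_*^{-1}t^{-1/4}\|u\|\leq CKb_*^{-1/2}\sqrt t .$$
Finally $b_*^{-1/2}=\eps^4$, and $C_\Phi\|u\|\leq C_\Phi t^{3/4}\leq\eps^4\sqrt t$ for $T$ small.
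\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

By Lemmas \ref{lem:point} and \ref{lem:lwp}, the solution $\Psi=\Psi^\tau$ exists for a short time after $\tau$. Assume that it exists on $[\tau,t_1]$, with $t_1\leq T$, and that $\Psi(t)\in\mathcal B_t$ on this interval. We shall improve the inequalities \eqref{B1} and \eqref{B2}.

The perturbation $u$ belongs to $C([\tau,t_1],H^1)\cap C^1([\tau,t_1],H^{-1})$ and solves
\begin{equation}\label{eq:u}
i\partial_tu_j+d_ju_j''+\sum_mc_j\chi_0\Big(\frac1{\overline\psi}-\theta\pv\frac1\varphi\Big)=G_j,\qquad\|G_j\|\leq C_\Phi .
\end{equation}
Indeed, $-G_j$ is the sum of \eqref{residual}, of $-\omega\Psi_j$ and of the non-singular interactions. The sum of the last two is bounded by Lemma \ref{lem:point}, and on the line it is $O(|\Psi-X^\pm|)$ near infinity.

\begin{lemma}\label{lem:norms}
If $K$ is large and then $\eps$ is small, we have on $[\tau,t_1]$
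$$\|u(t)\|\leq\tfrac12Kt^{3/4},\qquad\|u'(t)\|\leq\tfrac12\eps t^{1/4}.$$
\end{lemma}

\begin{proof}
We pair \eqref{eq:u} with $u_j$ and take the imaginary part. By \eqref{forceL2} and \eqref{pv},
$$\frac d{dt}\|u\|^2\leq C\big(t^{-1/4}\|u\|+t^{1/4}\|u'\|\big)+C_\Phi\|u\|\leq C(K+1)\sqrt t .$$
With \eqref{init} we get $\|u(t)\|^2\leq C(K+1)t^{3/2}$. This is the first bound if $K$ is large.

Next, the energy is conserved. Applying Lemma \ref{lem:energy} at the times $\tau$ and $t$, and using \eqref{init}, we obtain
$$\|u'(t)\|^2\leq C\|u'(\tau)\|^2+CK\eps^4\sqrt t\leq CK\eps^4\sqrt t .$$
This is the second bound if $\eps$ is small.
\end{proof}

We now come to the main estimate.

\begin{lemma}\label{lem:gap}
At each crossing we have $|z(t)-z^\tau(t)|\leq C\eps\delta_t$ on $[\tau,t_1]$.
\end{lemma}

\begin{proof}
We fix $t\in[\tau,t_1]$ and set $\chi_t(\sigma)=\chi(\sigma/t^{1/4})$. For $T$ small, $\chi_0=1$ on the support of $\chi_t$.

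\medskip
\emph{Step 1. A formula for $z(t)$.} For $j=p,q$ and $s\in[\tau,t]$, let $y_j(s)$ be the even part of $\chi_tu_j(s)$, extended by zero to $\R$. The principal value in \eqref{eq:u} is odd, so it disappears:
$$i\partial_sy_j+d_jy_j''+c_j\chi_t\Big(\frac1{\overline\psi}\Big)_{\rm even}=g_j,\qquad g_j=\big(\chi_tG_j+2d_j\chi_t'u_j'+d_j\chi_t''u_j\big)_{\rm even}.$$
By the Cauchy--Schwarz inequality and \eqref{B1},
$$\|g_j\|_{L^1}\leq C_\Phi\big(t^{1/8}+t^{-1/8}t^{1/4}+t^{-3/8}t^{3/4}\big)\leq C_\Phi t^{1/8}.$$
At time $\tau$ we have $y_q=0$, while $y_p$ differs from $i\vs\delta_\tau e^{-\sigma^2/\tau}$ by at most $C\tau$ in $H^1(\R)$. The free evolution of this Gaussian, evaluated at $\sigma=0$, is the first term of \eqref{ztau}. We denote it by $z_1(t)$.

We introduce the even kernel
$$\mathcal K(s,\sigma)=\Gamma_q\frac{e^{i\sigma^2/(4d_ps)}}{\sqrt{4\pi id_ps}}+\Gamma_p\frac{e^{i\sigma^2/(4d_qs)}}{\sqrt{4\pi id_qs}}.$$
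It satisfies
\begin{equation}\label{kernel}
|\mathcal K(s,\sigma)|\leq\frac C{\sqrt s},\qquad|\mathcal K(s,\sigma)-\mathcal K(s,0)|\leq\frac{C|\sigma|^{1/2}}{s^{3/4}},\qquad i\mathcal K(s,0)=\frac{\nu e^{i\pi/4}}{2\sqrt{\pi s}}.
\end{equation}
Since $z=y_p(\cdot,0)-y_q(\cdot,0)$, Duhamel's formula and the dispersive estimate give
\begin{equation}\label{duhamel}
z(t)=z_1(t)+i\int_\tau^t\!\!\int\mathcal K(t-s,\sigma)\frac{\chi_t(\sigma)}{\overline{\psi(s,\sigma)}}\,d\sigma\,ds+O(C_\Phi t^{5/8}).
\end{equation}
By \eqref{b1} we have $\delta_t\geq t^{9/16}$, so the last term is at most $\eps\delta_t$ for $T$ small.

\medskip
\emph{Step 2. Replacing $\psi$ by $\varphi+z$.} On the support of $\chi_t$, \eqref{lower} at time $s$ and \eqref{b2} at time $t$ show that
\begin{equation}\label{lower2}
\min\{|\psi(s)|,|z(s)\pm\varphi|\}\geq c(\delta_s+b_t|\sigma|).
\end{equation}
Hence, by \eqref{pointwise}, \eqref{b0} and \eqref{b1},
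\begin{align*}
\int\chi_t\Big|\frac1{\psi(s)}-\frac1{\varphi+z(s)}\Big|
&\leq\int_{|\sigma|\leq t^{1/4}}\frac{C\eps s^{1/4}|\sigma|^{1/2}+C_\Phi\sigma^2}{(\delta_s+b_t|\sigma|)^2}\,d\sigma\\
&\leq\frac{C\eps s^{1/4}}{\delta_s^{1/2}b_t^{3/2}}+C_\Phi t^{1/4}
\leq\frac{C\eps}{b_t}\Big(\frac ts\Big)^{1/16}+C_\Phi t^{1/4}.
\end{align*}
By \eqref{kernel}, the resulting error in \eqref{duhamel} is at most $C\eps\delta_t+C_\Phi t^{3/4}\leq C\eps\delta_t$. As $\mathcal K\chi_t$ is even and $\varphi$ is odd, we may then replace $1/(\varphi+z(s))$ by its even part
$$M(s,\sigma)=\frac{z(s)}{z(s)^2-\varphi(\sigma)^2}.$$

\medskip
\emph{Step 3. The Dirac mass.} We compare $M$ with
$$M_0(s,\sigma)=\frac{z(s)}{z(s)^2-b_s^2\sigma^2}.$$
Since $\vs\im z(s)>0$, the residue theorem gives
\begin{equation}\label{residue}
\int_\R\overline{M_0(s,\sigma)}\,d\sigma=\frac{i\pi\vs}{b_s}.
\end{equation}
By \eqref{B2}, \eqref{lower2} and $b_s\geq b_t$, both $\chi_t|M|$ and $|M_0|$ are bounded on $\R$ by $C\delta_s(\delta_s+b_t|\sigma|)^{-2}$. In particular their integrals are at most $C/b_t$.

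Let $J_s=\{\delta_sb_s^{-2}\leq|\sigma|\leq\delta_s\}$. Outside $J_s$ we have
$$\int_{\R\setminus J_s}\big(\chi_t|M|+|M_0|\big)\leq\frac C{b_s^2}+\frac C{b_t^2}\leq\frac{C\eps}{b_t}.$$
On $J_s$ we have $\chi_t=1$ and $|\sigma|\leq\delta_t$, and \eqref{b3} with \eqref{lower} gives
$$|M-M_0|=|M_0|\,\frac{|\varphi^2-b_s^2\sigma^2|}{|z(s)^2-\varphi^2|}\leq C\eps|M_0|.$$
Combining these bounds with \eqref{kernel} and \eqref{residue}, we find
$$\Big|\int\mathcal K(t-s,\sigma)\chi_t\overline M\,d\sigma-\mathcal K(t-s,0)\frac{i\pi\vs}{b_s}\Big|\leq\frac C{b_t}\Big(\frac\eps{(t-s)^{1/2}}+\frac{\delta_t^{1/2}}{(t-s)^{3/4}}\Big).$$
The integral of the right-hand side over $[\tau,t]$ is at most $C(\eps+b_t^{-1/2})\delta_t\leq C\eps\delta_t$. By the last identity in \eqref{kernel}, the term $i\int_\tau^t\mathcal K(t-s,0)\,i\pi\vs\,b_s^{-1}ds$ is exactly the second term of \eqref{ztau}. The lemma follows.
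\end{proof}

We can now conclude. For $\eps$ small, Lemmas \ref{lem:norms} and \ref{lem:gap} together with \eqref{sector} show that the bounds defining $\mathcal B_t$ hold strictly on $[\tau,t_1]$. By continuity and Lemmas \ref{lem:lwp} and \ref{lem:point}, the solution $\Psi^\tau$ exists on $[\tau,T]$ and satisfies $\Psi^\tau(t)\in\mathcal B_t$ there. The time $T$ depends neither on $\tau$ nor on the signs.

On each interval $[t_0,T]$ with $t_0>0$, the $\Psi^\tau$ with $\tau<t_0$ are uniformly separated and bounded in $\X$, and their time derivatives are bounded in $H^{-1}$. By the Arzel\`a--Ascoli theorem, a sequence $\Psi^{\tau_k}$ with $\tau_k\to0$ converges locally uniformly in $(t,\sigma)$, for $t\in(0,T]$, to a distributional solution $\Psi$. By weak lower semicontinuity of the norms, $\Psi(t)\in\mathcal B_t$ for all $t\in(0,T]$. Letting $\tau\to0$ in Lemma \ref{lem:gap} gives \eqref{gaplimit}.

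By Lemma \ref{lem:point}, $\Psi$ is uniformly separated on each $[t_0,T]$. By Lemma \ref{lem:lwp}, it is continuous on $(0,T]$ with values in $\X$, and its energy is constant there. As $t\to0$, \eqref{B1} shows that $\Psi(t)\to\Phi$ in $\X$, and Lemma \ref{lem:energy} shows that $\mathcal H(\Psi(t))\to\mathcal H(\Phi)$. So $\Psi$ is conservative on $[0,T]$. It is mild by \eqref{forceL2}. This proves Proposition \ref{prop:main}, and with it Theorem \ref{thm:cross}. \qed

\section{Proof of Theorem \ref{thm:sep}}\label{sec:sep}

\subsection{Separated data}

If $\Psi(t)$ solves \eqref{syst}, then so does $\overline{\Psi(-t)}$, with $X^\pm$ replaced by $\overline{X^\pm}$ on the line. This symmetry preserves the energy, and $\overline\Phi$ is admissible whenever $\Phi$ is.

Let $\widetilde\Psi$ be one of the solutions given by Proposition \ref{prop:main} for $\overline\Phi$. Decreasing $T$ if necessary, we assume that the proposition holds on $[0,T]$ for both $\Phi$ and $\overline\Phi$. Then
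\begin{equation}\label{incoming}
\Psi^{\rm in}(t)=\overline{\widetilde\Psi(T-t)},\qquad0\leq t\leq T,
\end{equation}
is a conservative mild solution. It is separated for $t<T$, and $\Psi^{\rm in}(T)=\Phi$.

We set $\Psi_0=\Psi^{\rm in}(0)$, and we continue $\Psi^{\rm in}$ on $[T,2T]$ by any of the $2^n$ solutions $\Psi^\vs(\cdot-T)$. The resulting map is continuous with values in $\X$. On each of the two intervals the equation holds in $L^1_tH^{-1}_{loc}$, so it holds across $t=T$. The energy equals $\mathcal H(\Phi)$ throughout. This proves i).

\subsection{Density}

Let $\Phi\in H^1(\T)^N$ be non-separated, say with $\Phi_{12}(0)=0$. We make four changes, each arbitrarily small in $H^1$.

First we make $\Phi$ smooth, with $\Phi_{12}(0)=0$ and $\Phi_{12}'(0)\neq0$.

Next we add small constants to $\Phi_3,\dots,\Phi_N$, one after the other, so that no pair other than $(1,2)$ meets. This is possible because a smooth curve has measure zero in $\C$.

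Then we add $\beta\sin^2(\pi\sigma/L)$ to $\Phi_1$. We take $\beta\in\C$ small and outside the range of $-\Phi_{12}(\sigma)/\sin^2(\pi\sigma/L)$ on $\T\setminus\{0\}$, which is again a null set. Now $0$ is the only collision point, and $\Phi_{12}'(0)$ is unchanged.

Finally we choose a real $g\in C_c^\infty(\R)$ with $g(0)=0$, $g'>-1$ and $(1+g'(0))|\Phi_{12}'(0)|\geq b_*$, where $b_*$ corresponds to $n=1$. For small $\eta>0$, the map $h_\eta(\sigma)=\sigma+\eta g(\sigma/\eta)$ defines a diffeomorphism of $\T$. Its derivative is bounded uniformly in $\eta$, and it is the identity outside an interval of length $O(\eta)$. Hence $\Phi\circ h_\eta\to\Phi$ in $H^1$. Theorem \ref{thm:cross} applies to $\Phi\circ h_\eta$, and ii) follows. \qed

\section{Proof of Theorems \ref{thm:wait} and \ref{thm:sharp}}\label{sec:wait}

\subsection{Stationary solutions with a collision}

Let $\kappa>0$. On $\T$ we set $A=L\sqrt{\kappa/8\pi}$ and define $P:[0,L/4]\to[0,A]$ by
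$$\sigma=\int_0^{P(\sigma)}\frac{dr}{\sqrt{2\kappa\ln(A/r)}}.$$
This is consistent, since the integral over $[0,A]$ equals $A\sqrt{\pi/2\kappa}=L/4$. We extend $P$ to $\T$ so that it is odd about $0$ and even about $L/4$. It vanishes only at $0$ and $L/2$, it is odd about both points, and $P''=-\kappa/P$ away from them.

On $\R$ we take $\omega=\kappa$ and define the odd function $Q:\R\to(-1,1)$ by
$$\sigma=\int_0^{Q(\sigma)}\frac{dr}{\sqrt{\omega a(r^2)}}.$$
Then $Q'=\sqrt{\omega a(Q^2)}$, and $Q''=\omega(Q-1/Q)$ for $\sigma\neq0$. Since $a(r^2)\sim2(1-r)^2$ as $r\to1$, the function $Q$ tends to $\pm1$ exponentially fast at $\pm\infty$. Moreover
\begin{equation}\label{EQ}
\mathcal E(Q)=\int(Q')^2=2\sqrt\omega\int_0^1\sqrt{a(r^2)}\,dr=\mathcal E_*.
\end{equation}

Let $R$ stand for $P$ or $Q$. Near a zero, translated to $0$, we have up to a sign
$$R'(\sigma)\sim\sqrt{2\kappa\ln(1/|\sigma|)},\qquad R(\sigma)\sim\sigma\sqrt{2\kappa\ln(1/|\sigma|)}.$$
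In particular $R\in H^1_{loc}$. As $R'$ is even, for a test function $f$ supported near $0$ we have
$$-\int_{|\sigma|>\eta}R'f'=\int_{|\sigma|>\eta}R''f+R'(\eta)\big(f(\eta)-f(-\eta)\big),$$
and the last term tends to $0$ with $\eta$. Hence, in the sense of distributions,
\begin{equation}\label{static}
R''-\omega R+\kappa\pv\frac1R=0 .
\end{equation}
By oddness and dominated convergence, $R/(R^2+\eta^2)\to\pv\frac1R$. The convergence is uniform when tested against bounded sets of $C^1$ functions with a common compact support.

\subsection{Proof of Theorem \ref{thm:wait}}

Assume first that $N=2$. We take $c_1=\Gamma_2$, $c_2=-\Gamma_1$, $\kappa=\Gamma_2/d_1+\Gamma_1/d_2$, and
$$S_j=\frac{c_j}{\kappa d_j}P,\qquad j=1,2 .$$
Then $S_{12}=P$, and \eqref{static} gives $d_jS_j''+c_j\pv\frac1P=0$. So $S$ is a stationary solution of finite energy. It is also admissible, with two crossings of type (II).

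Let $\Psi^{\rm out}$ be a solution given by Proposition \ref{prop:main} for $\Phi=S$, and let $\Psi^{\rm in}$ be defined by \eqref{incoming}. For $t_*\in[T,2T)$ we set
\begin{equation}\label{glue}
\Psi(t)=\begin{cases}
\Psi^{\rm in}(t),&0\leq t\leq T,\\
S,&T\leq t\leq t_*,\\
\Psi^{\rm out}(t-t_*),&t_*\leq t\leq2T .
\end{cases}
\end{equation}
This map is continuous with values in $\X$ and has constant energy. On each of the three intervals the regularized interaction term converges and the equation holds in $L^1_tH^{-1}_{loc}$. So $\Psi$ is a solution on $[0,2T]$. Its datum $\Psi^{\rm in}(0)$ is separated and does not depend on $t_*$.

Assume next that $N\geq2$ and $\Gamma_j=\alpha_j=1$. Let $X_j=e^{2\pi ij/N}$ and $\kappa=(N-1)/2$, so that $\sum_{k\neq j}1/\overline{X_{jk}}=\kappa X_j$. We use the ansatz $\Psi_j=X_j\psi$ of \cite{BM}. It gives a solution of \eqref{syst} whenever $\psi$ solves
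\begin{equation}\label{scalar}
i\partial_t\psi+\psi''-\omega\psi+\frac\kappa{\overline\psi}=0 .
\end{equation}
To solve \eqref{scalar} from the datum $R$, we apply Proposition \ref{prop:main} to an auxiliary pair with $\Gamma_1=\Gamma_2=\kappa/2$ and $d_1=d_2=1$, starting from $(R/2,-R/2)$. This datum is admissible by \eqref{static}. The sum of the two filaments solves a linear Schr\"odinger equation with zero datum, so it vanishes. Their difference $\psi$ solves \eqref{scalar}, with $\psi(0)=R$ and $\inf|\psi(t)|>0$ for $t>0$.

Up to constant factors and additive constants, the energies of the auxiliary pair and of $(X_j\psi)_j$ coincide. Hence $\Psi^{\rm out}_j=X_j\psi$ is a conservative mild solution starting from the stationary solution $S_j=X_jR$. Since $R$ is real, $\Psi^{\rm in}_j(t)=X_j\overline{\psi(T-t)}$ is a conservative mild solution that ends at $S$. Taking $R=P$ and using \eqref{glue} completes the proof. \qed

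\subsection{Proof of Theorem \ref{thm:sharp}}

For ii) we take $R=Q$ and $\omega=\kappa$ in the construction just given, so that \eqref{scalar} is Eq.~\eqref{eq:BM}. The datum $\psi_0=\overline{\psi(T)}$ is bounded away from zero, and $\mathcal E(\psi_0)=\mathcal E_*$ by \eqref{EQ}.

We turn to i). We have
$$\tfrac12\big(|\psi'|^2+\omega a(|\psi|^2)\big)\geq\sqrt{\omega a(|\psi|^2)}\,\big||\psi|'\big|,$$
and $|\psi|\to1$ at infinity. Integrating on both sides of a point $\sigma$, we obtain
$$\mathcal E(\psi)\geq2\sqrt\omega\,\Big|\int_{|\psi(\sigma)|}^1\sqrt{a(r^2)}\,dr\Big|\qquad\text{for all }\sigma\in\R .$$
If $\mathcal E(\psi_0)<\mathcal E_*$, then $\psi_0$ is bounded away from zero. The proof of Lemma \ref{lem:lwp} gives a local solution of \eqref{eq:BM} with constant energy. By the last inequality, $|\psi(t,\sigma)|$ stays in a fixed compact subset of $(0,\infty)$. On such a set $a(x)$ is comparable to $(x-1)^2$, so the energy bounds the nonlinearity $(1-|\psi|^2)/\overline\psi$ in $H^1$. By Duhamel's formula $\psi(t)-\psi_0$ is bounded in $H^1$ on bounded time intervals. Thus $(X_j\psi)_j$ is a global separated solution.

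Let $\Psi$ be any solution on $[0,T]$ with the same datum, not necessarily symmetric or conservative. The set of times at which $\Psi=(X_j\psi)_j$ is closed and contains $0$. Near such a time $\Psi$ is separated, by continuity in $\X$, so the set is also open by Lemma \ref{lem:lwp}. It is therefore the whole of $[0,T]$. \qed

\end{document}
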